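# An optimal lower bound for the frequentist coverage of Bayesian credible intervals for lower bounded means

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the $100(1-\alpha)\%$ HPD credible interval for a nonnegative location parameter under the truncated flat prior. For every symmetric unimodal density and every $\alpha\in(0,1)$, we show that its frequentist coverage is at least $\frac{2(1-\alpha)}{2+\alpha+\alpha^3}$, and that this constant is best possible. It strictly exceeds both $\frac{1-\alpha}{1+\alpha}$ and the bound $1-\frac{3\alpha}{2}$ previously obtained under logconcavity. We prove the same bound for a normal mean with unknown variance, for all degrees of freedom. This answers a question of Marchand, Strawderman, Bosa and Lmoudden.

## Contents

1. Introduction
2. Main results
3. Examples and final comments
4. Appendix

References

## 1. Introduction

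Let $X$ have density $g(x-\theta)$ and cdf $G(x-\theta)$, with $\theta\ge0$. For symmetric unimodal $g$, let $I(X)$ be the $100(1-\alpha)\%$ HPD credible interval for the prior $1_{[0,\infty)}(\theta)$. We ask how small the coverage
$$C(\theta)=P_\theta(I(X)\ni\theta)$$
can be.

Marchand, Strawderman, Bosa and Lmoudden [6] proved that $C(\theta)\ge1-\frac{3\alpha}2$ when $g$ is also logconcave. In their Remark 5 they suggested, on numerical grounds, that this might extend to other models, in particular to a normal mean with unknown variance. With
$$c(\alpha)=\frac{2(1-\alpha)}{2+\alpha+\alpha^3},$$
we prove the following for all $\alpha\in(0,1)$:

**(i)** $C(\theta)\ge c(\alpha)$ for every symmetric unimodal $g$, with no condition on the tails;

**(ii)** no larger constant is valid for this class;

**(iii)** the same optimal bound applies to the equal-tails version of $I(X)$ in asymmetric models with a logconcave survivor function;

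**(iv)** the bound $c(\alpha)$ holds for a normal mean with unknown variance.

Clearly $c(\alpha)>\frac{1-\alpha}{1+\alpha}$, and
$$c(\alpha)-\Big(1-\frac{3\alpha}2\Big)=\frac{\alpha^2(3-2\alpha+3\alpha^2)}{2(2+\alpha+\alpha^3)}>0 .$$

The bound $\frac{1-\alpha}{1+\alpha}$ goes back to Roe and Woodroofe [7] for a normal mean with known variance, and to Zhang and Woodroofe [8] for unknown variance. Marchand and Strawderman extended it to symmetric unimodal pivots [4], and then to asymmetric pivots [5], for a class of intervals containing the equal-tails interval used below. Following [6], Ghashim, Marchand and Strawderman [3] obtained $1-\frac{3\alpha}{2}$ for a class of such intervals, allowing asymmetry but retaining a logconcavity assumption. Duisters and Schmidt-Hieber [1] obtained related small-$\alpha$ expansions for spike-and-slab priors under a tail condition. To our knowledge, $\frac{1-\alpha}{1+\alpha}$ has remained the best bound in settings (i) and (iv).

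The reason for (i) is a compensation between the two tails. A heavy right tail makes the interval lie above $\theta$ more often. By symmetry the left tail is then heavy too, so the interval covers $\theta$ for very negative observations. The second effect offsets the first.

## 2. Main results

We treat location models first and an unknown scale afterwards.

*Checklist*

- $g$, $G$, $\bar G=1-G$: density, cdf and survivor function of the pivot
- $d_0=G^{-1}(\frac1{1+\alpha})$ and $d_1=G^{-1}(1-\frac\alpha2)$
- $\beta=\frac{\alpha}{1+\alpha}$
- $h(v)=\min\{\alpha v,\ \frac12(\alpha+(1-\alpha)(1-v))\}$, so that $h\le\beta<\frac12$ on $[0,1]$
- $f(r)=\frac{\alpha}{2-(1-\alpha)r}$, which increases from $f(0)=\frac\alpha2$ to $f(1)=\beta$
- $I(x)=\{\theta\ge0:\ h(G(x))\le G(x-\theta)\le1-h(G(x))\}$

Two elementary facts will be used throughout:
$$1-c(\alpha)=\beta+f(\alpha),\qquad\qquad 2p\le\alpha+(1-\alpha)rp\iff p\le f(r).\tag{1}$$

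The first lemma identifies $I$ with the known procedures.

**Lemma 1** ([4], [5]). *If $G(x)>0$, the interval $I(x)$ has posterior probability $1-\alpha$. For symmetric unimodal $g$, it is the HPD interval.*

*Proof.* Given $x$, the variable $G(x-\theta)$ is uniform on $(0,v)$, where $v=G(x)$. If $v\le\frac1{1+\alpha}$, then $h(v)=\alpha v$ and $1-h(v)\ge v$. Otherwise $1-h(v)<v$ and $1-2h(v)=(1-\alpha)v$. In both cases the credibility is $1-\alpha$.

For symmetric unimodal $g$, these cases give $[0,\,x-G^{-1}(\alpha v)]$ and $x\pm G^{-1}(\frac12+\frac{1-\alpha}2v)$ respectively. This is the HPD interval as stated in [6, Lemma 3]. □

For general $g$, the posterior mass to the right of $I(x)$ is $h(v)/v$. This is the spending function of the equal-tails interval of [5].

Put $Z=X-\theta$, $U=G(Z)$ and $V=G(Z+\theta)$. Then $U$ is uniform on $(0,1)$, and noncoverage is the disjoint union of a *left miss* $\{U<h(V)\}$ and a *right miss* $\{1-U<h(V)\}$.

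**Lemma 2.** *Let $z_1=\inf\{z:\bar G(z)<h(G(z+\theta))\}$ and $R=\bar G(z_1)$. Then $P(\text{right miss})\le R\le\beta$, and*
$$2R\le\alpha+(1-\alpha)\bar G(z_1+\theta).\tag{2}$$

*Proof.* The set defining $z_1$ contains all large $z$, and $\bar G<\beta$ on it. So $z_1$ is finite, and the claims follow from the continuity of $G$ and $h$. □

**Theorem 1.** *Suppose that either (a) $g$ is symmetric about $0$, or (b) $\bar G$ is logconcave. Then $C(\theta)\ge c(\alpha)$ for all $\theta\ge0$ and $\alpha\in(0,1)$.*

*Proof.* **(a)** A left miss implies $U<\beta$. By (1), we may therefore assume $R>f(\alpha)$. Let $t=\bar G(z_1+\theta)\le\beta$. From (2),
$$t-\alpha R\ \ge\ \frac{2-\alpha+\alpha^2}{1-\alpha}\,\big(R-f(\alpha)\big)\ \ge\ R-f(\alpha).$$
By symmetry, $t=G(-z_1-\theta)$. Hence $U<t$ implies $Z+\theta<-z_1$, so that $V\le R$ and $h(V)\le\alpha R$. There is thus no left miss when $\alpha R\le U<t$, and
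$$1-C(\theta)\le\beta-(t-\alpha R)+R\le\beta+f(\alpha).$$

**(b)** If no value of $Z$ gives a left miss, then $1-C(\theta)\le\beta$. Otherwise, let $z_0$ be the supremum of such values, and set
$$L=G(z_0)\le\beta,\qquad r=\bar G(z_0+\theta)/\bar G(z_0).$$
Then $1-C(\theta)\le L+R$. Since $z_0<z_1$, logconcavity gives $\bar G(z_1+\theta)\le rR$. Hence $R\le f(r)$ by (2), which settles the case $r\le\alpha$.

By continuity we also have $L\le\alpha G(z_0+\theta)=\alpha(1-r(1-L))$, so
$$L+R\le\frac{\alpha(1-r)}{1-\alpha r}+f(r).$$
The right side equals $\beta+f(\alpha)$ at $r=\alpha$. Its derivative is $\alpha(1-\alpha)\{(2-(1-\alpha)r)^{-2}-(1-\alpha r)^{-2}\}\le0$, which settles the case $r>\alpha$. □

For optimality we use a staircase density, of the kind known in differential privacy from Geng and Viswanath [2].

**Theorem 2.** *For every $\alpha\in(0,1)$, the infimum of $C(\theta)$ over all $\theta\ge0$ and all symmetric unimodal $g$ equals $c(\alpha)$. This remains true if $g$ is required to be smooth and strictly decreasing on $(0,\infty)$. In Theorem 1(b), equality holds for the standard exponential density at $\theta=\log(1/\alpha)$.*

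*Proof.* Fix $r\in(0,\alpha)$. Take $\theta=1$ and
$$g(z)=\tfrac{1-r}{1+r}\,r^{|j|}\qquad\text{for } j-\tfrac12<z\le j+\tfrac12,\quad j\in\mathbb Z .$$
Then $\bar G(z+1)=r\bar G(z)$ for $z\ge-\frac12$, and $G(z)=rG(z+1)$ for $z\le-\frac12$.

If $U<G(-\frac12)=\frac r{1+r}$, then $U=rV<\alpha V$, and $2U+(1-\alpha)V<(1+r)V<1$. This is a left miss.

If $p=1-U<f(r)$, then $1-V=rp$, so $2p<\alpha+(1-\alpha)(1-V)$. Also $p<\beta<\alpha V$. This is a right miss. Therefore
$$1-C(1)\ge\frac r{1+r}+f(r),\tag{3}$$
and the right side tends to $1-c(\alpha)$ as $r\uparrow\alpha$.

Now let $g_n$ be the convolution of $g$ with the $N(0,1/n)$ density. It is smooth and symmetric. It is strictly decreasing on $(0,\infty)$ because $g$ is a mixture of centred uniform densities. For each $u\in(0,1)$, we have $G_n(G_n^{-1}(u)+1)\to G(G^{-1}(u)+1)$. As misses are defined by strict inequalities, Fatou's lemma shows that (3) also holds for the lower limit of the noncoverage probabilities under $g_n$.

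In the exponential case, $1-V=\alpha(1-U)$. For $U<\beta$ this gives $V<\frac1{1+\alpha}$ and $U<\alpha V=h(V)$, a left miss. For $1-U<f(\alpha)$ there is a right miss as above. Hence $C(\theta)\le c(\alpha)$, and Theorem 1 gives equality. □

For the smaller class treated in [6], the optimal constant follows quickly from that paper.

**Corollary 1.** *The minimum of $C(\theta)$ over all $\theta\ge0$ and all symmetric logconcave $g$ is $1-\beta-f(4\beta^2)$. It is attained by the Laplace density.*

*Proof.* By [6, Lemma 5 and Corollary 3], $\min_\theta C(\theta)=C(2d_0)=1-\beta-\bar G(x_1)$, where $x_1>0$ solves $2\bar G(x_1)=\alpha+(1-\alpha)\bar G(x_1+2d_0)$. Since $\bar G$ is logconcave,
$$\frac{\bar G(x_1+2d_0)}{\bar G(x_1)}\le\frac{\bar G(2d_0)}{\bar G(0)}\le\Big(\frac{\bar G(d_0)}{\bar G(0)}\Big)^2=4\beta^2,$$
with equalities in the Laplace case. Apply (1). □

We turn to an unknown scale. Let $\nu\ge1$ be an integer. We observe $X\in\mathbb R$ and $W\in\mathbb R^\nu$, where $(X-\theta,W)/\sigma$ has a fixed spherically symmetric density. Put
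$$S=\|W\|,\qquad T=\frac{X-\theta}S,\qquad N=\sqrt{(X-\theta)^2+S^2},\qquad\langle y\rangle=\sqrt{1+y^2}.$$
In the normal case, $X\sim N(\theta,\sigma^2)$ and $S^2\sim\sigma^2\chi^2_\nu$ are independent, and $N/\sigma\sim\chi_{\nu+1}$.

The pivot $T$ is independent of $N$. From now on $g(y)\propto\langle y\rangle^{-\nu-1}$ is its density, and $G$, $d_0$, $d_1$ and $I$ refer to this $g$. Under the prior $\sigma^{-1}1_{[0,\infty)}(\theta)$, the posterior density of $\theta$ is proportional to $g((X-\theta)/S)$ on $[0,\infty)$. The HPD interval is therefore $S\cdot I(X/S)$, and we write $C(\theta,\sigma)$ for its coverage.

Misses are described as before, now with
$$U=G(T),\qquad V=G(T+\Lambda\langle T\rangle),\qquad\Lambda=\theta/N .$$
The shift depends on $T$, so Theorem 1 does not apply. Instead we condition on $\Lambda$. If $M(\lambda)$ denotes the probability of a miss given $\Lambda=\lambda$, then
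$$1-C(\theta,\sigma)=E\,M(\Lambda).\tag{4}$$
The required bounds on $M$ are proved in the Appendix.

**Theorem 3.** *In every such spherical model, $C(\theta,\sigma)\ge1-\beta-f(\max\{\alpha,2^{-\nu}\})$. In particular, $C(\theta,\sigma)\ge c(\alpha)$ whenever $\alpha\ge2^{-\nu}$.*

*Proof.* Combine (4) with Lemma 6(a). □

Some restriction on $\alpha$ is needed for general spherical models (Example 3). Under normality, the spread of $N$ removes it.

**Theorem 4.** *Let $X\sim N(\theta,\sigma^2)$ and $S^2\sim\sigma^2\chi^2_\nu$ be independent. For all integers $\nu\ge1$ and all $\alpha\in(0,1)$, $\theta\ge0$, $\sigma>0$,*
$$C(\theta,\sigma)\ge c(\alpha)>1-\tfrac{3\alpha}2 .$$

*Proof.* By Theorem 3, we may assume $\alpha<r:=2^{-\nu}$.

**The case $\nu\ge2$.** Let $\kappa=\frac94$, $s_1=d_1/\langle d_1\rangle$ and $p_1=\alpha(3-\alpha)/4$. Note that $\beta-p_1=\frac{\alpha(1-\alpha)^2}{4(1+\alpha)}$. By Lemma 6(a) and (b),
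$$1-C(\theta,\sigma)\le\beta+f(r)-(\beta-p_1)\,P\big(\Lambda\notin(s_1,\kappa s_1)\big).\tag{5}$$

The last probability equals $P(\chi_{\nu+1}\ge x)+P(\kappa\chi_{\nu+1}\le x)$ with $x=\theta/(\sigma s_1)$. It is thus at least $\omega=\int\min(\varphi_1,\varphi_\kappa)$, where $\varphi_1$ and $\varphi_\kappa$ are the densities of $\chi_{\nu+1}$ and $\kappa\chi_{\nu+1}$. We claim that
$$\omega\ge\frac{2}{2^{\nu+1}-1}=\frac{2r}{2-r}.\tag{6}$$

The Cauchy–Schwarz inequality gives
$$\omega\ge\frac12\Big(\int\sqrt{\varphi_1\varphi_\kappa}\Big)^2=\frac12\Big(\frac{2\kappa}{1+\kappa^2}\Big)^{\nu+1}=\frac12\Big(\frac{72}{97}\Big)^{\nu+1}.$$
At $\nu=3$ this exceeds $0.15>\frac2{15}$. Since $\frac{72}{97}>\frac12$, (6) follows for all $\nu\ge3$.

For $\nu=2$, the two densities cross only at $x^2=6\kappa^2\log\kappa/(\kappa^2-1)=6.063\ldots$, so
$$\omega\ge P(\chi_3^2>6.07)+P(\chi^2_3<1.19)>0.1+0.2>\tfrac27 .$$
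Here we used that the $0.9$ and $0.2$ quantiles of $\chi^2_3$ are $6.251$ and $1.005$. This proves (6).

On the other hand,
$$\frac{f(r)-f(\alpha)}{\beta-p_1}=\frac{4(1+\alpha)(r-\alpha)}{(1-\alpha)(2-\alpha+\alpha^2)(2-(1-\alpha)r)}\le\frac{2r}{2-r},$$
because $r\le\frac14$ gives
$$2(1+\alpha)(r-\alpha)\le2r-2\alpha(1-r)\le r(2-3\alpha)\le r(1-\alpha)(2-\alpha+\alpha^2).$$
With (5) and (6), this yields $1-C(\theta,\sigma)\le\beta+f(\alpha)$.

**The case $\nu=1$.** Here $P(\Lambda\le\lambda)=e^{-t/\lambda^2}$, with $t=\theta^2/(2\sigma^2)$. Put $\eta=1-2\alpha\in(0,1)$ and
$$H(t)=0.3\,(2-e^{-4t/25}-e^{-t/16}).$$
Lemma 6(c) gives
$$\frac{2\,(c(\alpha)-C(\theta,\sigma))}{\alpha(1-\alpha)}\le\frac{16\eta}{47}\big(e^{-4t/25}-e^{-t}\big)-e^{-t/(1-\alpha)^2}-H(t).\tag{7}$$

The maximum of $e^{-4t/25}-e^{-t}$ is $\frac{21}{25}(\frac4{25})^{4/21}<0.593$, so the first term is at most $0.202\,\eta$. Write $t=\eta x$. Since $(1-\alpha)^2\ge\eta$, we have $e^{-t/(1-\alpha)^2}\ge e^{-x}\ge\eta e^{-x}$. Since $H$ is concave and $H(0)=0$, we have $H(t)\ge\eta H(x)$. Hence the right side of (7) is at most
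$$\eta\,\{0.202-e^{-x}-H(x)\}.$$

This is negative. For $x\ge4$, we have $H(x)\ge H(4)>0.208$. For $x\le4$, concavity gives
$$e^{-x}+H(x)\ge e^{-x}+0.052\,x\ge0.052\,(1-\log0.052)>0.205 .\qquad\square$$

## 3. Examples and final comments

**Example 1.** The table compares the two earlier bounds with the two optimal ones.

| $1-\alpha$ | $\frac{1-\alpha}{1+\alpha}$ | $1-\frac{3\alpha}2$ (logconcave) | $c(\alpha)$ | Corollary 1 (logconcave) |
|---|---|---|---|---|
| 0.95 | 0.9048 | 0.9250 | 0.9268 | 0.9273 |
| 0.90 | 0.8182 | 0.8500 | 0.8567 | 0.8583 |
| 0.80 | 0.6667 | 0.7000 | 0.7246 | 0.7287 |
| 2/3 | 0.5000 | 0.5000 | 0.5625 | 0.5682 |

For Cauchy and Student location models, and for the normal model with unknown variance, the guarantee at credibility $0.90$ rises from $0.818$ to $0.856$.

**Example 2** (Scale parameters). The logarithm of a Gamma, Weibull or Fisher variable has a logconcave density, and hence a logconcave survivor function. Theorem 1(b) thus gives coverage at least $c(\alpha)$ for the equal-tails interval for a lower bounded scale parameter in these models. This improves the bound of [3] for that interval. We do not treat the other intervals considered there.

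**Example 3** (Normality cannot be dropped in Theorem 4). Fix $\nu$, and take a spherical model with $\sigma=1$, $N\in[2,3]$ and $\theta=\frac72$. Then $1<\Lambda<2$.

Fix $\lambda\in(1,2)$ and $v\in(0,1)$. Let $\bar G(y)=\alpha v$ and let $\alpha\to0$. Then
$$G(\lambda\langle y\rangle\pm y)\to1,\qquad\bar G(\lambda\langle y\rangle\pm y)/\alpha\to v(\lambda\pm1)^{-\nu}.$$
So $T=\pm y$ is eventually a miss provided $2v<1+v(\lambda\pm1)^{-\nu}$. With the minus sign, this holds for every $v<1$. By Fatou's lemma,
$$\liminf_{\alpha\to0}\frac{1-C(\theta,1)}\alpha\ge1+E\,\frac1{2-(1+\Lambda)^{-\nu}}>\frac32 .$$
Even the bound $1-\frac{3\alpha}2$ therefore fails in this model for small $\alpha$. Concentrating $\Lambda$ just above $1$ shows in the same way that Theorem 3 is sharp to first order in $\alpha$.

The constants in Theorem 1 and Corollary 1 are optimal, but we do not claim this for Theorem 4. As $\nu\to\infty$, the coverage at fixed $\theta/\sigma$ tends to the known-variance coverage, whose minimum is at most $1-\beta-\frac\alpha2$ by [6, Lemma 7]. A bound valid for all $\nu$ can thus exceed $c(\alpha)$ by at most $f(\alpha)-\frac\alpha2\le\frac{\alpha^2}4$. Whether the known-variance minimum is itself such a bound is left open.

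## 4. Appendix

These lemmas are used in Theorems 3 and 4. Throughout, $g(y)\propto\langle y\rangle^{-\nu-1}$. We write $s(y)=y/\langle y\rangle$ and $y_p=\bar G^{-1}(p)$. For $\mu>-1$, set
$$Q_\mu(y)=\frac{\bar G(y+\mu\langle y\rangle)}{\bar G(y)},\qquad k_\mu(s)=\frac{1+\mu s}{(1+2\mu s+\mu^2)^{(\nu+1)/2}} .$$
Note that $Q_\mu(y)$ decreases in $\mu$, and that
$$\big\langle y+\mu\langle y\rangle\big\rangle^2=\langle y\rangle^2\,\big(1+2\mu s(y)+\mu^2\big).\tag{8}$$

**Lemma 3.**

(a) *For $\mu,y\ge0$, we have $Q_\mu(y)\le(1+2\mu s(y)+\mu^2)^{-\nu/2}$. Equivalently, $\bar G(b)/\bar G(y)\le(\langle y\rangle/\langle b\rangle)^\nu$ for $0\le y\le b$.*

(b) *If $\mu\ge0$ and $\mu^2-(\nu-1)\mu s(y)\le\nu$, then on $[y,\infty)$ the function $Q_\mu$ is nonincreasing and at most $k_\mu(s(y))$.*

(c) *If $0\le\mu<1$, then $Q_{-\mu}$ is nondecreasing and at most $(1-\mu)^{-\nu}$.*

(d) *If $\nu=1$ and $\mu\ge1$, then $Q_\mu\le1/(1+\mu)$.*

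*Proof.* By (8), the derivative of $\bar G(y+\mu\langle y\rangle)$ is $-k_\mu(s(y))g(y)$. Therefore
$$Q_\mu(y)=E\,[\,k_\mu(s(T))\mid T>y\,].$$
Since $(1+\mu s)^2\le1+2\mu s+\mu^2$, we have $k_\mu(s)\le(1+2\mu s+\mu^2)^{-\nu/2}$. This gives (a).

The derivative $k_\mu'(s)$ has the sign of $\mu\{\mu^2-\nu-(\nu-1)\mu s\}$. So $k_\mu$ is nonincreasing on $[s(y),1]$ in (b), while the relevant function $k$ is nondecreasing in (c) and (d). Finally, $k_\mu(1)=(1+\mu)^{-\nu}$. □

Now fix $\Lambda=\lambda\ge0$. Let $L(\lambda)\le\beta$ be the supremum of those $p$ for which $T=-y_p$ is a left miss, with $L(\lambda)=0$ if there are none.

On $(0,\frac12)$, consider the function
$$p\mapsto2p-\alpha-(1-\alpha)\,p\,Q_\lambda(y_p).$$
Its derivative is $2-(1-\alpha)k_\lambda(s(y_p))\ge1$. It is negative at $\alpha/2$ and nonnegative at $\beta$, so it has a unique root $R(\lambda)\in(\frac\alpha2,\beta]$. This root is nonincreasing in $\lambda$. A right miss at $T=y_p$ requires $p<R(\lambda)$. Thus
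$$M(\lambda)\le L(\lambda)+R(\lambda),\qquad\text{and}\qquad p\le f(Q_\lambda(y_p))\ \text{ for } 0<p\le R(\lambda).\tag{9}$$

**Lemma 4.** *Let $\frac\alpha2<p\le\beta$, $y=y_p$, $a=G^{-1}(p/\alpha)$ and $\lambda\ge(y+a)/\langle y\rangle$. Then*
$$p+R(\lambda)\le\beta+f(\max\{\alpha,2^{-\nu}\}).$$
*If also $\lambda\le1$, then $p+R(\lambda)\le\beta+f(\alpha)$.*

*Proof.* Since $R$ is nonincreasing, we may take $\lambda=(y+a)/\langle y\rangle$. Write $R=R(\lambda)$ and $\lambda_1=\sqrt{2\nu/(\nu+1)}$. We have $0<a\le d_0\le y$, so $\lambda\le2s(y)$. By (8),
$$1+2\lambda s(y)+\lambda^2=\frac{1+(2y+a)^2}{1+y^2},\tag{10}$$
and this is at least $4$ exactly when $4ya+a^2\ge3$.

If $Q_\lambda\le2^{-\nu}$ on $[y,\infty)$, then (9) gives $\min(p,R)\le f(2^{-\nu})$. As $\max(p,R)\le\beta$, the first claim follows. We verify this condition in the first two of three cases.

*Case 1: $4ya+a^2\ge3$.* The condition follows from (10) and Lemma 3(a).

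*Case 2: $4ya+a^2<3$ and $\lambda>\lambda_1$.* By (10) and $\lambda\le2s(y)$, we have $1+2\lambda^2<4$. Hence $\lambda_1^2<\frac32$, which forces $\nu\le2$. Since $\lambda_1^2\le\nu$ and $s(y)>\lambda_1/2$, Lemma 3(b) gives
$$Q_\lambda\le Q_{\lambda_1}\le k_{\lambda_1}(\lambda_1/2)\qquad\text{on }[y,\infty).$$
The last quantity equals $\frac12$ for $\nu=1$, and $\frac53(\frac3{11})^{3/2}<\frac14$ for $\nu=2$.

*Case 3: $4ya+a^2<3$ and $\lambda\le\lambda_1$.* Here
$$(y+a)^2(1+a^2)-4a^2(1+y^2)=(y-a)\{y+a(3-3ya-a^2)\}\ge0,$$
so $\lambda\ge2s(a)$. It follows that $\lambda^2+(\nu-1)\lambda s(a)\le\frac{\nu+1}2\lambda^2\le\nu$. By Lemma 3(b), $Q_\lambda$ is nonincreasing on $[-a,\infty)$. With $v=G(a)=p/\alpha$, and using $\lambda\langle a\rangle\ge2a$, we obtain
$$Q_\lambda(y_R)\le Q_\lambda(-a)\le\frac{\bar G(a)}{\bar G(-a)}=\frac{1-v}v .$$
Then (9) gives
$$p+R\le\alpha v+\frac{\alpha v}{(3-\alpha)v-(1-\alpha)} .$$
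The right side is convex in $v\in[\frac12,\frac1{1+\alpha}]$. Its values at the endpoints are $\frac\alpha2+\beta$ and $\beta+f(\alpha)$. Hence $p+R\le\beta+f(\alpha)$.

Finally, $\lambda\le1$ implies $2ya+a^2\le1$ and $\lambda\le\lambda_1$. Case 3 then applies, which proves the second claim. □

**Lemma 5.** *Let $s_1=s(d_1)$.*

(a) *$L(\lambda)=0$ for $\lambda\le1-\alpha^{1/\nu}$.*

(b) *$L(\lambda)\le\frac\alpha2$ for $\lambda\le s_1$.*

(c) *If $T=-y_p$ is a left miss with $p>\frac\alpha2$, and $q=\frac{2p-\alpha}{1-\alpha}$, then $\lambda<s(y_q)\{1+(p/q)^{1/\nu}\}$.*

*Proof.* For $\lambda<1$, a left miss at $-y_p$ requires $\alpha Q_{-\lambda}(y_p)>1$. Part (a) now follows from Lemma 3(c). So does (b), since for $p\ge\frac\alpha2$ and $\lambda\le s_1$ we have $Q_{-\lambda}(y_p)\le Q_{-s_1}(d_1)=1/\alpha$.

In (c), $p<\beta$ gives $0<q<p$. The miss implies $\bar G(\lambda\langle y_p\rangle-y_p)>q$, that is,
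$$\lambda<s(y_p)+s(y_q)\,\langle y_q\rangle/\langle y_p\rangle .$$
Use $s(y_p)<s(y_q)$ and Lemma 3(a). □

**Lemma 6.**

(a) *$M(\lambda)\le\beta+f(\max\{\alpha,2^{-\nu}\})$ for all $\lambda\ge0$, and $M(\lambda)\le\beta+f(\alpha)$ for $\lambda\le1$.*

(b) *Let $\nu\ge2$, $\alpha<2^{-\nu}$ and $p_1=\alpha(3-\alpha)/4$. Then $M(\lambda)\le p_1+f(2^{-\nu})$ for $\lambda\notin(s_1,\frac94s_1)$.*

(c) *Let $\nu=1$ and $\alpha<\frac12$. Then*
$$D(\lambda):=\frac{2\{M(\lambda)-\beta-f(\alpha)\}}{\alpha(1-\alpha)}\le\begin{cases}-1,&\lambda\le1-\alpha,\\ 0,&1-\alpha<\lambda\le1,\\ \frac{16}{47}(1-2\alpha),&1<\lambda<\frac52,\\ -0.3,&\frac52\le\lambda<4,\\ -0.6,&\lambda\ge4.\end{cases}$$

*Proof.* **(a)** If $L=L(\lambda)\le\frac\alpha2$, then $M\le\frac\alpha2+\beta$, which suffices. Otherwise, continuity gives $L\le\alpha G(\lambda\langle y_L\rangle-y_L)$. Then Lemma 4 applies with $p=L$.

**(b)** First, $s(d_0)>\frac14$. Otherwise Lemma 3(c) would give $1/\alpha=Q_{-2s(d_0)}(d_0)\le2^\nu$. There are now three ranges of $\lambda$. In the first two it suffices to show $M\le p_1+\frac\alpha2$.

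If $\lambda\le\frac12$, then $L=0$ by Lemma 5(a). So $M\le\beta\le p_1+\frac\alpha2$.

If $\frac12<\lambda\le s_1$, then $L\le\frac\alpha2$ by Lemma 5(b). Since $y_R\ge d_0$, Lemma 3(a) gives $Q_\lambda(y_R)\le(\frac32)^{-\nu/2}\le\frac23$. Hence $R\le f(\frac23)=\frac{3\alpha}{4+2\alpha}\le p_1$.

If $\lambda\ge\frac94s_1$, then $\lambda\ge2s(d_0)$, and Lemma 4 with $p=\beta$ gives $R\le f(2^{-\nu})$. A left miss with $p\ge p_1$ would have $q\ge\frac\alpha2$ and $p/q\le\frac32$. Lemma 5(c) would then give $\lambda<s_1(1+\sqrt{3/2})<\frac94s_1$, a contradiction. So $L\le p_1$.

**(c)** For $\lambda\le1-\alpha$, Lemma 5(a) gives $M\le\beta$, whence $D\le-1$. The second line follows from (a).

For $\lambda\ge1$, Lemma 3(d) and (9) give $R\le f(\frac1{1+\lambda})$. For $\lambda\ge2$, Lemma 5(c) gives $q<p/(\lambda-1)$ at any left miss with $p>\frac\alpha2$, so $L\le f(\frac1{\lambda-1})$ by (1). We combine these bounds with $\beta=f(1)$ and the identity
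$$\frac{2\{f(r)-\alpha/2\}}{\alpha(1-\alpha)}=\frac1{2/r-1+\alpha}.$$
For $\lambda\ge1$, this yields
$$D\le\frac1{3+\alpha}-\frac\alpha{2-\alpha+\alpha^2}=\frac{2(1-2\alpha)}{6-\alpha+2\alpha^2+\alpha^3}\le\frac{16}{47}(1-2\alpha).$$
Using also $\frac{\alpha}{2-\alpha+\alpha^2}\ge\frac\alpha2$, we get
$$D\le\frac16-\frac\alpha2-\frac1{(1+\alpha)(2+\alpha)}\le\frac16-0.47<-0.3\qquad(\lambda\ge\tfrac52),$$
$$D\le\frac19-\frac\alpha2-\frac4{(1+\alpha)(5+\alpha)}\le\frac19-0.72<-0.6\qquad(\lambda\ge4).$$
The middle inequalities hold because
$$(0.47-\tfrac\alpha2)(1+\alpha)(2+\alpha)\le0.94+0.41\alpha-1.03\alpha^2<1,$$
$$(0.72-\tfrac\alpha2)(1+\alpha)(5+\alpha)\le3.6+1.82\alpha-2.28\alpha^2<4.\qquad\square$$
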